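\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\def\eps{\varepsilon}

\begin{document}

\title{Polyline drawings of planar graphs in area $n^2/4+o(n^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonichon, Le Sa\"ec and Mosbah proved that every planar graph with $n$ vertices has a polyline grid drawing of area $4n^2/9+O(n)$. The constant $4/9$ is optimal when the outer face is prescribed, and it has also remained the best known when the outer face can be chosen. We show that it is not optimal in the second setting: every planar graph has a polyline grid drawing whose width and height add up to at most $n+o(n)$, hence of area at most $n^2/4+o(n^2)$. For graphs of maximum degree $o(n)$ we obtain area $2n^2/9+o(n^2)$. The optimal constant, which is at least $1/9$, remains undetermined.
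\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The size of the grid needed to draw a planar graph has been studied since the work of Valiant~\cite{Val81} and of Dolev, Leighton and Trickey~\cite{DLT84} on circuit layouts. The worst-case area is quadratic in the number $n$ of vertices, and much effort has gone into the leading constant, see the survey~\cite{DF14}. For straight-line drawings the bounds of de Fraysseix, Pach and Pollack~\cite{FPP90} and of Schnyder~\cite{Sch90} were lowered to $8n^2/9+O(n)$ by Brandenburg~\cite{Bra08}. For \emph{polyline} drawings, where edges may bend at grid points, three techniques are relevant to us:
\begin{enumerate}
\item[(i):] Bipolar orientations. Longest paths in the orientation and in its dual give the coordinates of a tiling by rectangles~\cite{TT89}, or of a visibility representation from which a polyline drawing is read off~\cite{DT88}.
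\item[(ii):] Schnyder woods. By counting leaves in the three trees of a wood, Bonichon, Le Sa\"ec and Mosbah~\cite{BLM02a} obtain area $4(n-1)^2/9$. The constant is optimal if the outer face is prescribed, since $n/3$ nested triangles force both the width and the height to be at least $2n/3-1$~\cite{DLT84,FPP90}.
\item[(iii):] Separators. The graph is cut into parts that are drawn separately and then reconnected~\cite{Val81,DLT84}. This is best suited to graphs of bounded degree.
\end{enumerate}

We are concerned here with the case where the outer face is not prescribed. Frati and Patrignani~\cite{FP07} showed that the nested triangles can then be drawn in area $2n^2/9+O(n)$, and that they still require area $n^2/9-O(n)$. More generally, a good choice of outer face halves the worst-case number of nested layers of a triangulation~\cite{BM24}. To our knowledge, however, no bound below $4n^2/9$ was known for all planar graphs, so that it was open whether this choice lowers the worst-case constant. We prove that it does.

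\begin{theo}\label{theo:main}
Every planar graph with $n$ vertices has a crossing-free polyline grid drawing whose width $W$ and height $H$ satisfy
\[
W+H\leq n+o(n).
\]
In particular its area is at most $n^2/4+o(n^2)$.
\end{theo}

\begin{theo}\label{theo:degree}
Planar graphs with $n$ vertices and maximum degree $o(n)$ have crossing-free polyline grid drawings of area at most $2n^2/9+o(n^2)$.
\end{theo}

The bound $W+H\leq n$ was known, with straight edges, for 4-connected plane graphs with at least four outer vertices~\cite{MNN01}. Theorem~\ref{theo:main} extends it asymptotically to all planar graphs, once bends are allowed and the outer face is free. It does not determine the optimal constant for the area: the interval known to contain this constant shrinks from $[1/9,4/9]$ to $[1/9,1/4]$.

\medskip

\noindent{\bf Outline.} The proof combines the three techniques. In Section~\ref{sec:ports} we use (ii) to draw a part of the graph in a box, in such a way that the edges leaving the part can be continued outside. In Section~\ref{sec:petals} we use (iii) to cut the graph into parts, called petals, of at most about $n/2$ vertices. Vertices of large degree are the main difficulty, since a linear number of edges may have to be cut. We arrange that almost all these edges join a petal to one of at most two vertices, its poles. In Section~\ref{sec:floorplan} all petals but one are placed in a tiling given by (i). A directed path and a directed cut share a single edge, so essentially only one petal contributes to both the width and the height. The resulting loss is recovered in Section~\ref{sec:last} by drawing a well-chosen petal in the outer face. Section~\ref{sec:conclusion} contains the proof of Theorem~\ref{theo:degree} and some open questions.

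\section{Definitions on drawings and orientations}\label{sec:def}

A \emph{drawing} of a graph maps the vertices to distinct points of $\mathbb{Z}^2$ and the edges to simple polygonal arcs with bends in $\mathbb{Z}^2$, such that the interior of an arc meets no vertex and no other arc. Its \emph{width} and \emph{height} are the side lengths of its axis-parallel bounding box, and its \emph{area} is their product. We say that it has \emph{size} $w\times h$ if it is given inside a box with $w$ columns and $h$ rows of grid points. A point is \emph{southwest} of another one if both its coordinates are strictly smaller. A sequence of points is \emph{descending} if the abscissas weakly increase and the ordinates weakly decrease.

A \emph{triangulation} is a simple plane graph whose faces are all triangles. It is 3-connected if it has at least four vertices. Any simple plane graph with at least three vertices can be completed into a triangulation by adding edges.

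Consider a triangulation with outer vertices $v_0,v_1,v_2$ in clockwise order and with $m\geq 1$ inner vertices. A \emph{Schnyder wood} is an orientation of the inner edges, together with a coloring by $0,1,2$, such that the inner edges at $v_i$ are ingoing of color $i$, and the edges around each inner vertex are, in clockwise order,
\[
\text{one out }0,\quad \text{some in }2,\quad \text{one out }1,\quad \text{some in }0,\quad \text{one out }2,\quad \text{some in }1,
\]
where ``some'' may be none. A Schnyder wood always exists, and the edges of color $i$ form a tree $T_i$ rooted at $v_i$ and spanning the inner vertices~\cite{Sch90}. We write $u\xrightarrow{i}u'$ for an edge of color $i$ directed from $u$ to $u'$. In $T_0$ and $T_1$ we order the children of each vertex starting next to its outgoing edge of color $2$ (for the root, next to its edge to $v_2$). We say that $u$ is \emph{before} $u'$ in $T_i$ if $u$ precedes $u'$ in preorder and is not an ancestor of $u'$. We use two classical properties.
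\begin{itemize}
\item[{\bf S1}:] (Corner labeling~\cite{Sch90}.) The vertices of each inner face can be named $a,b,c$ in clockwise order so that, whenever these edges are inner edges, $ab$ is $b\xrightarrow{0}a$ or $a\xrightarrow{1}b$, $ac$ is $c\xrightarrow{0}a$ or $a\xrightarrow{2}c$, and $bc$ is $c\xrightarrow{1}b$ or $b\xrightarrow{2}c$. In the faces containing them, $v_0,v_1,v_2$ are named $a,b,c$ respectively.
\item[{\bf S2}:] (The trees are orderly~\cite{CLL05,MAN05}.) Let $i\in\{0,1\}$ and let $u,u'$ be inner vertices. If $u\xrightarrow{1-i}u'$ then $u$ is before $u'$ in $T_i$. If $u\xrightarrow{2}u'$ then $u'$ is before $u$ in $T_i$.
\end{itemize}
The numbers $p_i$ of leaves of the trees $T_i$ satisfy~\cite{BLM02b}
\begin{equation}\label{eq:leaves}
p_i\leq m,\qquad p_0+p_1+p_2\leq 2m+1.
\end{equation}
Indeed $p_i-1$ counts the corners between two consecutive ingoing edges of color $i$. Each of the $2m+1$ inner faces has at most one corner between two ingoing edges, and the three faces along the outer edges have none.

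If $st$ is an edge of a 2-connected plane graph $M$, the vertices have an \emph{$st$-ordering}~\cite{LEC67}: $s$ is first, $t$ is last, and every other vertex has an earlier and a later neighbor. Take an outer face incident to $st$, and direct each edge toward its later end. Direct each dual edge from the left face to the right face, the outer face being split into a source and a sink. Both orientations are acyclic, and we have the following, see~\cite{TT89} and~\cite[Ch.~4]{DETT99}.
\begin{itemize}
\item[{\bf B1}:] A source-to-sink path of the dual crosses exactly one edge of each directed path from $s$ to $t$.
\item[{\bf B2}:] Let $Y$ and $X$ be integer functions, on the vertices of $M$ and of its dual respectively, that strictly increase along directed edges. Then the rectangles
\[
R(e)=[X(\mathrm{left}(e)),X(\mathrm{right}(e))]\times[Y(\mathrm{tail}(e)),Y(\mathrm{head}(e))]
\]
tile a rectangle. Each vertex $v$ corresponds to a horizontal segment at height $Y(v)$. This segment is tiled by the top sides of the rectangles of the ingoing edges (if $v\neq s$), and by the bottom sides of the rectangles of the outgoing edges (if $v\neq t$), in the order given by the embedding.
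\end{itemize}

\section{Schnyder woods and drawings with ports}\label{sec:ports}

\subsection{The general construction}
The next proposition is a variant of the drawing of~\cite{BLM02a}, and is close to the contact systems associated with Schnyder woods in~\cite{FOR94,CKU13}. We give a full proof because we need to control the edges at each outer vertex.

Let a triangulation be endowed with a Schnyder wood. A \emph{placement} of size $w\times h$ assigns to each inner vertex $u$ a grid point $(x(u),y(u))\in[1,w]\times[1,h]$, so that for edges between inner vertices
\begin{equation}\label{eq:place}
\begin{aligned}
u\xrightarrow{0}u'&\ \Longrightarrow\ x(u')\leq x(u)\ \text{ and }\ y(u')>y(u),\\
u\xrightarrow{1}u'&\ \Longrightarrow\ x(u')>x(u)\ \text{ and }\ y(u')\leq y(u),\\
u\xrightarrow{2}u'&\ \Longrightarrow\ x(u')<x(u)\ \text{ and }\ y(u')<y(u).
\end{aligned}
\end{equation}
By S2 we obtain a placement of size $p_0\times p_1$ by letting $x(u)-1$ (resp.\ $y(u)-1$) be the number of leaves preceding $u$ in the preorder of $T_0$ (resp.\ $T_1$). We call it the \emph{leaf placement}. Taking instead the ranks of $u$ among the inner vertices in the two preorders gives the \emph{rank placement}, which has size $m\times m$ and distinct abscissas.

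Given a placement, put $v_0$ at $(1,h+1)$, put $v_1$ at $(w+1,1)$, and put $v_2$ at any real point southwest of $(1,1)$. We regard $v_0v_2$ and $v_1v_2$ as edges of color $2$ directed toward $v_2$, so that~\eqref{eq:place} holds for all edges other than $v_0v_1$. The edges are drawn as follows:
\begin{itemize}
\item an edge $u\xrightarrow{0}u'$ goes vertically from $u$ to $(x(u),y(u')-1)$, then straight to $u'$;
\item an edge $u\xrightarrow{1}u'$ goes horizontally from $u$ to $(x(u')-1,y(u))$, then straight to $u'$;
\item an edge of color $2$ is straight, and $v_0v_1$ bends at $(w+1,h+1)$.
\end{itemize}

\begin{prop}\label{prop:planar}
For every placement and every allowed position of $v_2$, these rules give a crossing-free embedding that preserves the orientation.
\end{prop}
\begin{proof}
The outer cycle is drawn as a simple clockwise polygon. We check that the same holds for each inner face $a,b,c$, named as in S1. For the face containing $v_0v_1$ this is clear: the edges from $c$ go vertically and horizontally to the sides of the box $[1,w]\times[1,h]$, and are closed up around its upper right corner.

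For the other faces, up to exchanging the two axes and the colors $0,1$, we may assume that $b\xrightarrow{0}a$. By~\eqref{eq:place} we have $x(c)<x(b)$ and $y(b),y(c)\leq y(a)-1$. The edge $bc$ is the graph of a function on $[x(c),x(b)]$, with values between $y(b)$ and $y(c)$.

If $c\xrightarrow{0}a$, the two other edges rise vertically from the ends of $bc$ to height $y(a)-1$, and then go straight to $a$. The polygon is thus simple. If $a\xrightarrow{2}c$, then $x(c)<x(a)\leq x(b)$, so the segment $ca$ meets the edge $ba$ only at $a$. Apart from $c$, it also lies strictly above the edge $bc$: either $c\xrightarrow{1}b$ and that edge stays at height at most $y(c)$, or $bc$ is a segment of smaller slope than $ca$. The polygon is again simple. In both cases it is traversed from right to left along its lowest part $bc$, so it is clockwise.

Extend the drawing to a continuous map $\phi$ on the triangulated disk, which sends each inner face homeomorphically onto its polygon. Adding winding numbers, we see that a point on no edge has exactly one preimage if it is inside the outer polygon, and none otherwise. The map $\phi$ is open on the interior of the disk. Indeed the two faces along an edge are drawn on opposite sides of it, and the faces around an inner vertex form consecutive sectors making at least one full turn. Hence interior points are mapped strictly inside the outer polygon. If two of them had the same image, then an open set would be covered twice, which is impossible. So $\phi$ is injective.
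\end{proof}

\subsection{Side drawings and corner drawings}
Consider a plane graph with a distinguished vertex $z$, whose edges are numbered $e_1,\ldots,e_d$ in clockwise order. Parallel edges at $z$ are allowed. A \emph{drawing with ports} is a drawing in which $z$ is omitted and each $e_i$ ends at a grid point $t_i$, called its \emph{port}. The ports are distinct, and the arc of $e_i$ is allowed to be reduced to its other end. We consider two kinds of such drawings.
\begin{itemize}
\item In a \emph{side drawing}, $t_1,\ldots,t_d$ lie from left to right on the bottom row of the box.
\item In a \emph{corner drawing}, the sequence $t_1,\ldots,t_d$ is descending, and no point of the drawing is southwest of a port.
\end{itemize}
A side drawing is a corner drawing, and so is its image by a clockwise quarter turn.

\begin{lemma}\label{lem:fan}
Given a corner drawing, let $s_1,\ldots,s_d$ be a descending sequence of points, not necessarily distinct, with $s_i$ southwest of $t_i$. Then the segment $s_it_i$ meets the drawing only at $t_i$, and two such segments can only meet at a common end $s_i=s_j$.
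\end{lemma}
\begin{proof}
The first claim holds by definition. The line through $s_i$ and $t_i$ has positive slope. For $j>i$, the point $t_j$ is strictly below this line, and so is $s_j$ unless $s_j=s_i$.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $P$ be a simple plane graph with a distinguished vertex $z$ as above, and with $m\geq 1$ other vertices. There are integers $q_0,q_1,q_2\leq m$, of sum at most $2m+1$, such that $P$ has side drawings of sizes $q_0\times q_1$ and $q_0\times q_2$, and a corner drawing of size $q_1\times q_2$.
\end{lemma}
\begin{proof}
In the corner at $z$ from $e_d$ to $e_1$, insert a triangle formed by $z$ and two new vertices. Take it as the outer face, complete the graph into a triangulation, and choose a Schnyder wood. Let $q_0,q_1,q_2$ be the numbers of leaves of the trees rooted at $z$ and at the next two outer vertices in clockwise order. They satisfy~\eqref{eq:leaves}.

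By shifting the colors cyclically we can let $z$ be any of $v_0,v_1,v_2$. In each case we apply Proposition~\ref{prop:planar} to the leaf placement, and erase the added vertices and edges. If $z=v_0$, the size is $q_0\times q_1$ and the edges to $z$ reach the top row. We cut them there and apply a half turn. If $z=v_1$, the size is $q_2\times q_0$ and these edges reach the right column. We cut them there and apply a clockwise quarter turn.

If $z=v_2$, the size is $q_1\times q_2$, and we take the neighbors of $z$ as ports. Two inner neighbors $a,b$ that are consecutive in clockwise order around $z$ form a face with $c=z$. By S1 we have $b\xrightarrow{0}a$ or $a\xrightarrow{1}b$, so the ports are descending by~\eqref{eq:place}. Finally, every point southwest of a port lies on the segment from that port to some allowed position of $v_2$. By Proposition~\ref{prop:planar} it is not a point of the drawing.
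\end{proof}

Fix such integers for $P$, and let $q'\leq q''$ be the two smallest of them. Then $P$ has a corner drawing of size $q'\times q''$ or $q''\times q'$. We define the \emph{excess} of $P$ as
\[
\xi=\max\big(0,\ q_0+\min(q_1,q_2)-m\big).
\]
It measures by how much the two dimensions of the better side drawing together exceed $m$. The next lemma shows that a large excess forces a small corner drawing.

\begin{lemma}\label{lem:excess}
We have $q'\leq m-\xi+1$ and $q'+q''\leq (3m-\xi)/2+1$.
\end{lemma}
\begin{proof}
We always have $q'\leq m$ and $q'+q''\leq(4m+2)/3$, which settles the case $\xi=0$. Otherwise let $q=\min(q_1,q_2)$. From $q_0+q=m+\xi$ and $q_0+2q\leq 2m+1$ we get $q'\leq q\leq m-\xi+1$, and then $q_0\geq 2\xi-1$. Hence $q'+q''\leq q_1+q_2\leq 2m-2\xi+2$. Averaging the two bounds on $q'+q''$ with weights $3/4$ and $1/4$ gives the claim.
\end{proof}

\section{Application to planar graphs}\label{sec:appli}

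We fix a small $\eps>0$ and a triangulation $G=(V,E)$ with $n$ vertices, where $n$ is large enough in terms of $\eps$. The constants hidden in $O(\cdot)$ are absolute. To prove Theorem~\ref{theo:main} it suffices to draw $G$ with $W+H\leq n+O(\eps n)$.

\subsection{Decomposition into petals}\label{sec:petals}
We use the edge separator theorem of~\cite{DDSV93}: in a planar graph with $N\geq 2$ vertices and maximum degree $\Delta$, one can delete $O(\sqrt{\Delta N})$ edges so that every component has at most $2N/3$ vertices. Applying it repeatedly to the components with more than $\delta n$ vertices takes a number of steps bounded in terms of $\delta$. This gives the following statement.
\begin{itemize}
\item[($*$)] For each $\delta>0$ there is $\theta>0$ such that, for $n$ large, any planar graph with at most $n$ vertices and maximum degree at most $\theta n$ can be cut into components of at most $\delta n$ vertices by deleting at most $\eps n$ edges.
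\end{itemize}

\begin{prop}\label{prop:petals}
There are an integer $k\geq 1$, a set $A$ of at most $k$ vertices, and disjoint nonempty vertex sets called \emph{petals}, each having at most two \emph{poles}, with the following properties.
\begin{itemize}
\item[{\bf P1}:] The poles of a petal $S$ are vertices adjacent to $S$ and lying in no petal. The graphs $G[S]$ and $G-S$ are connected, and so is $G-S-\pi$ for each pole $\pi$ of $S$.
\item[{\bf P2}:] Every petal has at most $n/2+2$ vertices. A petal with two poles has at most $\eps n/k$ vertices, and its poles are in $A$.
\item[{\bf P3}:] Call an edge \emph{loose} if it neither lies inside a petal nor joins a petal to one of its poles. Every petal is incident to a loose edge. The numbers of loose edges, of petals, and of vertices outside the petals are $O(\eps n)$.
\end{itemize}
Moreover all poles have degree at least $\theta n$, for some $\theta>0$ depending only on $\eps$.
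\end{prop}
\begin{proof}
We first select the vertices of large degree. Let $\theta_0=1$. Given $\theta_i$, let
\[
k_i=\lceil 6/\theta_i\rceil,\qquad \delta_i=\frac{\eps}{2k_i+1+k_i^3/\eps},
\]
and let $\theta_{i+1}<\theta_i$ be given by ($*$) for $\delta_i$. The degrees add up to less than $6n$. So there is $i\leq 6/\eps$ such that the vertices with degree in $(\theta_{i+1}n,\theta_in]$ have total degree at most $\eps n$. Let $k=k_i$, $\delta=\delta_i$, and let $A$ be the set of vertices of degree larger than $\theta_in$, so that $|A|\leq k$. By ($*$) there is a set $F$ of at most $2\eps n$ edges such that the components of $G-A-F$, called \emph{clusters}, have at most $\delta n$ vertices. The poles of a cluster $C$ are its neighbors in $A$, and their set is denoted by $\Pi(C)$.

Next we define which clusters are \emph{good}, and we enlarge each good cluster $C$ to a set $C^+$.
\begin{itemize}
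\item If $|\Pi(C)|\leq 1$, then $C$ is good if $G-C-\Pi(C)$ has a component $B$ with at least $n/2-2$ vertices. We choose one, let $\Pi(C^+)$ be the set of poles of $C$ adjacent to $B$, and let $C^+=V\setminus(B\cup\Pi(C^+))$.
\item If $|\Pi(C)|=2$, let $B$ be the union of the components of $G-C-\Pi(C)$ that are adjacent to both poles. Let $\Pi(C^+)=\Pi(C)$ and $C^+=V\setminus(B\cup\Pi(C))$. Then $C$ is good if $|C^+|\leq\eps n/k$.
\item If $|\Pi(C)|\geq 3$, then $C$ is not good.
\end{itemize}
Let $C$ be good. As $G$ is 3-connected, every component of $G-C-\Pi(C)$ is adjacent to $C$, so $C^+$ is connected. The other connectivity conditions in P1, and the bounds in P2, hold for $C^+$ by construction. Since $B\neq\emptyset$ and $G-\Pi(C^+)$ is connected, some edge leaves $C^+$ without ending at one of its poles.

We now count the clusters that are not good. At most $2k$ clusters have three or more poles, by Euler's formula applied to the planar bipartite graph of clusters and poles.

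Suppose that $C$ has at most one pole and is not good, and let $C'$ be another cluster with at most one pole. Let $K$ be the component of $G-C-\Pi(C)$ containing $C'$, and let $Z=V\setminus(K\cup\Pi(C)\cup\Pi(C'))$. Then $|Z|\geq n/2$. The graph $G-\Pi(C)-\Pi(C')$ is connected, and in this graph a path starting in $Z$ cannot enter $K$ before meeting $C$. Hence $Z$ is connected, and $C'$ is good. So at most one cluster with at most one pole is not good.

If distinct clusters $C,C'$ have the same two poles, then $C'$ is disjoint from $C^+$, being connected and adjacent to both poles. So $C^+$ is a connected subset of $G-C'-\Pi(C')$ adjacent to both poles, and it is disjoint from $C'^+$. Thus each pair of poles accounts for at most $k/\eps$ clusters that are not good. Altogether at most $2k+1+k^3/\eps$ clusters are not good, and their union $U$ has at most $\eps n$ vertices.

Finally we build the petals. Start with the family of good clusters, all unprocessed. As long as the family contains an unprocessed cluster $C$, replace all its members contained in $C^+$ by the processed set $C^+$, with poles $\Pi(C^+)$. We claim that the members remain disjoint and contain no pole of a member. Indeed, any other member $S$ is connected and avoids $C\cup\Pi(C)$, so it lies in a component of $G-C-\Pi(C)$. Either it is contained in $C^+$ and disappears, or it lies in $B$, and then its poles lie in $B\cup\Pi(C^+)$.

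The petals are the members of the final family. They satisfy P1 and P2, and each is incident to a loose edge. A replacement creates no loose edge, because the poles of the replaced members lie in $C^+\cup\Pi(C^+)$. So each loose edge belongs to $F$ or has both ends in $U\cup A$, which gives P3.
\end{proof}

\subsection{A floorplan for all petals but one}\label{sec:floorplan}
Let $S$ be a petal. As $G[S]$ and $G-S$ are connected, the edges leaving $S$ are dual to a cycle. They are thus cyclically ordered, with consecutive edges sharing a face. The edges from $S$ to a pole $\pi$ are consecutive in this order. Otherwise two of them, with a path in $S$, would form a cycle having vertices of $G-S-\pi$ on both sides, contradicting P1. These edges are therefore also consecutive around $\pi$. We call them a \emph{block}.

Let $G'$ be obtained from $G$ by subdividing each loose edge once. It is enough to draw $G'$. To a petal without poles we assign one adjacent subdivision vertex as a pole, with a block reduced to one edge. Now every petal has one or two poles, and P1 holds in $G'$. A petal with two poles is called a \emph{lens}, and its blocks are arbitrarily called first and second. The edges leaving a petal $S$ that are in no block are its \emph{wires}. Their number $j(S)$ satisfies $\sum_Sj(S)=O(\eps n)$.

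For a petal $S$ with one pole, let $P(S)$ be obtained from $G[S]$ by attaching all edges leaving $S$ to a new vertex $z$, and subdividing each wire once more. This is a simple plane graph with $m(S)=|S|+j(S)$ vertices other than $z$. We number the edges at $z$ starting with the block, and we let $\xi(S)$ be the excess of $P(S)$.

\begin{lemma}\label{lem:module}
Each petal $S$ has a drawing $D(S)$, together with the edges leaving it, where these edges end at distinct ports that appear around the box in the cyclic order of the embedding. The ports of the first (or only) block are on the bottom row, and all other ports are on the top row. Its size $w\times h$ satisfies $w,h\leq|S|+2j(S)+1$. If $S$ has one pole, then moreover $w+h\leq|S|+\xi(S)+3j(S)$.
\end{lemma}
\begin{proof}
Write $j=j(S)$ and $m=|S|+j$. If $S$ has one pole, take a side drawing of $P(S)$ of size $q_0\times\min(q_1,q_2)$. Add $j$ rows below it and $j$ columns on its right. The $i$th wire from the right is continued $i$ units down, then right to the $i$th new column, then up to the top row. The edges of the block are continued straight down. The bounds follow from Lemma~\ref{lem:piece}.

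If $S$ is a lens, subdivide the wires once more. Attach the first block to a new vertex $v_2$, and all other leaving edges to a new vertex $v_0$. The graph is simple, and we complete it into a triangulation with outer vertices $v_0,v_1,v_2$, where $v_1$ is new. Apply Proposition~\ref{prop:planar} to the rank placement, and erase $v_1$ and the added edges. We cut the edges to $v_0$ at the top row. As in Lemma~\ref{lem:piece}, the neighbors $u$ of $v_2$ form a descending sequence with nothing southwest of them, and here they have distinct abscissas. By Lemma~\ref{lem:fan} we can join each of them to the port $(x(u)-1,0)$. The size is $(m+1)\times(m+1)$.
\end{proof}

Among the petals with one pole, let $S^*$ be one of largest excess. Let $\xi=\xi(S^*)$, and let $\pi^*$ be the pole of $S^*$. If all petals are lenses, we take $S^*=\emptyset$, $\xi=0$, and for $\pi^*$ any vertex outside the petals. Let $G^*$ be obtained from $G'$ by contracting $S^*\cup\{\pi^*\}$ to a vertex $s$, deleting loops but keeping parallel edges. We number the edges at $s$ clockwise so that the wires of $S^*$ come first, followed by the edges inherited from $\pi^*$.

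\begin{prop}\label{prop:floorplan}
The graph $G^*$, with distinguished vertex $s$, has a side drawing of size $w^*\times h^*$ with
\[
w^*+h^*\leq n-|S^*|+\xi+O(\eps n).
\]
\end{prop}
\begin{proof}
We first construct an oriented graph $M$. In $G^*$, contract each petal $S\neq S^*$ to a vertex $\sigma_S$, called a \emph{junction}. Delete the loops and merge each block into a single edge. The resulting plane graph is simple, because the loose edges were subdivided. It is 2-connected, by P1 and the 2-connectivity of $G'$. Insert in each face a dummy vertex joined by dummy edges to all vertices of the face. This gives a triangulation $M$ with $O(\eps n)$ vertices and edges. Let $t$ be the dummy vertex in the corner at $s$ between the last edge and the first one.

The junctions of the lenses are pairwise nonadjacent. After deleting them from $M$, every face is still bounded by a cycle, so the graph is 2-connected and has an $st$-ordering. Insert the junction of each lens in this ordering somewhere between its two poles. We get an $st$-ordering of $M$, in which the two blocks of each lens form a directed path of length two.

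Next we associate with each edge $e$ of $M$ a drawing $D(e)$ of size $w(e)\times h(e)$, with ports on its bottom and top rows.
\begin{itemize}
\item If $e$ is the first (or only) block of a petal $S$, then $D(e)$ is $D(S)$, turned by a half turn if the pole is the head of $e$.
\item If $e$ is the second block of a lens $S$, made of $d\leq|S|$ edges, then $D(e)$ consists of $d$ vertical unit segments and has size $d\times 2$.
\item Otherwise $D(e)$ has size $1\times 2$. It is a vertical unit segment, or is empty if $e$ is a dummy edge.
\end{itemize}
Let $r(\sigma_S)=j(S)+1$, and $r(v)=1$ for the other vertices of $M$. Give each edge $e=uv$ the length $h(e)+r(u)+r(v)+1$, and give its dual edge the length $w(e)+1$. Let $Y$ and $X$ be the lengths of longest directed paths from the source, in $M$ and in its dual, and consider the tiling of B2.

The \emph{band} of a vertex $v$ consists of the points of the tiling at vertical distance at most $r(v)$ from the interior of its segment. It lies in the rectangles of the edges at $v$, and the bands are pairwise disjoint. Place $D(e)$ in the interior of $R(e)$, strictly between the bands of the two ends of $e$, and continue its ports vertically until they reach these bands. It remains to make the connections within each band.
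\begin{itemize}
\item For $v=s$ we continue the edges down to the bottom row, where they appear in the required order. For a dummy vertex there is nothing to do.
\item If $v$ is a vertex of $G'$, we put it at a grid point inside its segment. We join it by straight segments to the ports on the two sides of the band.
\item If $v=\sigma_S$, each port coming from $D(S)$ has to be joined to the port of the same edge of $G'$ in another rectangle. This matching is non-crossing, since the cyclic order of the embedding has been preserved. The second block of a lens arrives on the side opposite to $D(S)$, by the choice of the ordering. So at most $j(S)$ pairs have both ports on the same side, which is the side of $D(S)$. We draw these pairs as rectangular brackets in the $j(S)$ rows next to that side, inner brackets being closer to it. No bracket encloses a port of one of the remaining pairs. We continue the remaining edges vertically from that side to the middle row, and then straight to the opposite ports, which come in the same order.
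\end{itemize}
This is a side drawing of $G^*$.

Up to an additive constant, $h^*$ is the length of a directed path $\gamma$ from $s$ to $t$, and $w^*$ is the length of a source-to-sink dual path $\gamma^*$. By P3, the terms $r(v)$, $j(S)$ and the constants contribute $O(\eps n)$ in total, and we disregard them. By Lemma~\ref{lem:module}, a petal $S$ with one pole contributes at most $|S|$ to $w^*+h^*$, unless its block is both on $\gamma$ and crossed by $\gamma^*$. In that case it contributes at most $|S|+\xi$, and by B1 this happens for at most one petal.

The two blocks of a lens $S$ lie on a common directed path, so $\gamma^*$ crosses at most one of them, and $S$ contributes at most $|S|$ to $w^*$. Finally $\gamma$ has at most $2k$ edges incident to vertices of $A$, so by P2 the lenses contribute at most $2\eps n$ to $h^*$. The bound follows since $\sum_{S\neq S^*}|S|\leq n-|S^*|$.
\end{proof}

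\subsection{Attaching the last petal}\label{sec:last}
We can now prove Theorem~\ref{theo:main}. If $S^*=\emptyset$, we put $\pi^*$ one row below the drawing of Proposition~\ref{prop:floorplan} and join it to all ports, and we are done.

Otherwise let $m=m(S^*)$, $j=j(S^*)$ and $\rho=w^*+h^*$, so that
\begin{equation}\label{eq:rho}
\rho\leq n-m+\xi+O(\eps n),\qquad m\leq n/2+O(\eps n).
\end{equation}
Take a corner drawing $\Gamma$ of $P(S^*)$ whose dimensions are $q'\leq q''$. Assume first that it has $q''$ columns and $q'$ rows. The side drawing of $G^*$ gives corner drawings of both sizes $w^*\times h^*$ and $h^*\times w^*$. Choose the one with at least as many rows as columns, and let $\Gamma^*$ be its image by a clockwise quarter turn.

Put $\pi^*$ at $(1,0)$, and reserve the points $(2,0),\ldots,(j+1,0)$ as bends for the wires of $S^*$, in their order in $P(S^*)$. Place $\Gamma$ just above the horizontal axis and $\Gamma^*$ just below it, both starting at column $j+2$. Join each port of $\Gamma$ and of $\Gamma^*$ by a segment to its point on the axis.

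Above the axis there is no crossing, by Lemma~\ref{lem:fan}. The wires have opposite orders around $z$ in $P(S^*)$ and around $s$ in $G^*$. So the ports of $\Gamma^*$, read backwards, are also joined to the points of the axis from left to right. With this reversed numbering, the mirror image of $\Gamma^*$ in the axis is a corner drawing. Hence Lemma~\ref{lem:fan} applies below the axis as well.

If $\Gamma$ has $q'$ columns and $q''$ rows we proceed symmetrically, with the $j+1$ points from top to bottom on the vertical axis and with $G^*$ drawn on its left. In both cases we get a drawing of $G'$, and thus of $G$, such that
\begin{align*}
W+H&\leq\max(q'',w^*,h^*)+q'+\min(w^*,h^*)+j+1\\
&\leq\max\big(\rho+q',\ \rho/2+q'+q''\big)+j+1.
\end{align*}
By Lemma~\ref{lem:excess} and~\eqref{eq:rho},
\begin{align*}
\rho+q'&\leq(n-m+\xi)+(m-\xi)+O(\eps n)=n+O(\eps n),\\
\rho/2+q'+q''&\leq\frac{n-m+\xi}{2}+\frac{3m-\xi}{2}+O(\eps n)=\frac n2+m+O(\eps n)\leq n+O(\eps n).
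\end{align*}
As $\eps$ is arbitrary, $W+H\leq n+o(n)$. The area is at most $(W+H)^2/4$, which completes the proof of Theorem~\ref{theo:main}.\qed

\begin{remark}
The choice of the outer face is used only to put $S^*$ outside the floorplan. An edge inside a petal has at most one bend. Every other edge of $G$ passes through a bounded number of boxes and bands, so the number of bends per edge is bounded by an absolute constant.\hfill$\triangle$
\end{remark}

\section{Graphs of small degree and concluding remarks}\label{sec:conclusion}

\subsection{Graphs of maximum degree $o(n)$}
When there are no large blocks, all petals can be stacked vertically, which gives a better constant.

\begin{proof}[Proof of Theorem~\ref{theo:degree}]
A planar graph of maximum degree $\Delta$ is a spanning subgraph of a triangulation of maximum degree $O(\Delta+1)$~\cite{KB97}. So we may assume that $G$ is a triangulation. For $n$ large, the petals of Proposition~\ref{prop:petals} have no poles. In $G'$ there is thus no lens, and each block is a single edge.

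A corner drawing of size $w\times h$ with $d$ ports yields a side drawing of size $(w+d)\times(h+1)$: by Lemma~\ref{lem:fan} we can join the ports to $d$ points on a row, southwest of the box. Using $d$ points on a column and then a counterclockwise quarter turn, it also yields one of size $(h+d)\times(w+1)$. Hence in Lemma~\ref{lem:module} we can take $D(S)$ of size $q''\times q'$, up to $O(j(S)+1)$ in each direction. By Lemma~\ref{lem:piece},
\[
q'\leq(2m(S)+1)/3,\qquad q'+2q''\leq 2m(S)+1.
\]

Run the construction of Proposition~\ref{prop:floorplan} with $S^*=\emptyset$ and with $s$ any vertex outside the petals, drawn like the other vertices of $G'$. This time choose $Y$ so that the bands and the drawings $D(e)$ occupy disjoint sets of rows. To do so, follow the $st$-ordering, and after the band of each vertex leave room for the drawings of its outgoing edges, one above the other.

The picture then splits into $O(\eps n)$ horizontal slabs. Each contains one band or one drawing $D(e)$, together with $O(\eps n)$ vertical segments, and a band has $O(\eps n)$ ports. Redraw each slab on consecutive columns starting from the first one. Reconnect successive slabs by straight segments between two adjacent rows. These segments do not cross, since the left-to-right order is unchanged.

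Up to $O(\eps n)$, the width is now the largest value $w$ of $q''$ over the petals, and the height is the sum of the values $q'$. Let $S$ be a petal attaining $w$. Then
\[
H\leq(2|S|-2w)+\tfrac23(n-|S|)+O(\eps n)\leq\tfrac43n-2w+O(\eps n),
\]
since $|S|\leq n/2+2$. We conclude by noting that $w(\tfrac43n-2w)\leq 2n^2/9$.
\end{proof}

\subsection{The lower bound and open questions}
We recall the argument behind the lower bound of~\cite{FP07}, which also applies to polyline drawings. The Cartesian product of a triangle and a path with $n/3$ vertices is 3-connected, and for any outer face at least half of its $n/3$ triangles are nested. The extreme coordinates of disjoint nested polygons with integer corners differ by at least one. So the width and the height are at least $n/3-1$.

The main remaining question is to determine the optimal constant for the area, now known to lie between $1/9$ and $1/4$. We do not know whether Theorem~\ref{theo:degree} holds without the degree assumption. Our error terms also decay very slowly, because of the search for a gap among the degrees in Proposition~\ref{prop:petals}, and one may ask whether $W+H\leq n+O(1)$ can be achieved.

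Finally, bends are essential to our construction, both to route the wires and to gather the edges of a block at its pole. It therefore gives no improvement on the bound $8n^2/9+O(n)$ for straight-line drawings.

\end{document}
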